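\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}

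\title{Strong Approximation of the Loss From Default}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a pool of $N$ names whose default intensities are square-root diffusions linked by contagion and a systematic factor. Spiliopoulos, Sirignano and Giesecke proved that the fluctuations of this pool converge weakly in a weighted Sobolev space of order $-J$, $J>10$. We couple the whole path of the fluctuation process with its limit. The error decays like a power of $N$ for every $J>4$, this threshold is sharp, and the exponent tends to $1/2$ as $J$ grows. The conditionally Gaussian approximation of the loss process is accurate to $(\log N)^{\cc}/N$ in the uniform norm, and no coupling has an error of smaller order than $\log N/N$. The main tool is a coupling of Koml\'os--Major--Tusn\'ady type for vector martingales whose covariance may be degenerate and time dependent.
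\end{abstract}

\maketitle

\section{Introduction}

The loss distribution of a large credit portfolio is expensive to simulate, so it is often replaced by an asymptotic approximation. For an intensity model with contagion and systematic risk, \citet{GSS} and \citet{GSSS} identified the large pool limit. \citet{SSG} proved a central limit theorem (CLT) around it, and derived a conditionally Gaussian, second-order approximation of the loss process. Their experiments show that this approximation works well for pools of a few hundred names. Their theorem, however, only says that its error is $o(N^{-1/2})$.

This paper finds the size of that error up to a power of $\log N$. Given the path of the systematic factor, the loss process and its approximation can be coupled so that they stay within $(\log N)^{\cc}/N$ of each other on the whole horizon $[0,T]$. Under any coupling they differ at some time by at least $\log N/(5N)$, with probability tending to one. We also couple the entire distribution-valued fluctuation process with its limit, at a polynomial rate, in every weighted Sobolev space of order $-J$ with $J>4$. Theorem 4.1 of \citet{SSG} requires $J>10$ and gives no rate. For $J=4$ the limit need not belong to the space. We assume no nondegeneracy, and we drop the moment condition on the systematic factor.

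The main difficulty is the martingale that drives the fluctuations. It has jumps and a random bracket, and Skorokhod embedding gives at best the rate $N^{-1/4}$ for it, where we need almost $N^{-1/2}$. Its covariance may also degenerate in directions that change with time. We prove a strong approximation theorem for such martingales, with an error that is linear in the jump size, up to logarithms, and polynomial in the dimension (Theorem \ref{T:KMT}). The idea is to imitate each jump, on every dyadic time scale, by a small shift of the Gaussian noise that comes after it. To apply the theorem we show that the bracket fluctuates little in the directions in which it is small. This is a consequence of positivity.

Rates in the CLT are known for several other mean-field systems. \citet{Due} and \citet{BS} obtain the rate $N^{-1/2}$ for the law of one smooth observable at one time. In the second paper the constant is uniform over all times. \citet{HZZ} treat finitely many observables at one time for singular kinetic systems, and \citet{CN} treat smooth functionals of the fluctuation field at one time. Those systems have no jumps, and those bounds do not concern the law of the path. Pathwise results include \citet{GGK}, for conservative stochastic partial differential equations, and \citet{Kur}, for density dependent Markov chains. Kurtz applies the theorem of \citet{KMT} separately to each jump direction. That is not possible here, because the jump caused by a default depends on the continuous state of the defaulting name. Multidimensional versions of that theorem for independent summands are surveyed by \citet{Zai13}. For martingales, \citet{CMU} and \citet{FKS} give couplings and Wasserstein bounds for the terminal value. We know of no earlier result that covers Theorem \ref{T:Main} or Theorem \ref{T:KMT}.

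Several devices in the proof are borrowed. Smoothing by future Gaussian increments is Lindeberg's method; see \citet{Rol} and \citet{FKS} for martingales. Bounding a transport velocity by Gaussian integration by parts follows \citet{LNP} and \citet{Bon}. Martingales are compared through the square roots of their brackets in \citet{EMZ}. Our dyadic smoothing noise is the tree mechanism of \citet{DNPR}. The greedy selection in Lemma \ref{L:Shift}, with its determinant potential, comes from online leverage scores as in \citet{CMP} and \citet{WY}. The use of positivity is modeled on the inequality of \citet{Gla}. The lower bound is the Erd\H{o}s--R\'enyi increment argument familiar from \citet{KMT}.

Section \ref{S:Model} sets up the model and Section \ref{S:LLN} recalls its large pool limit. The results are stated in Section \ref{S:Main}. Section \ref{S:Proof} derives the main theorem from three auxiliary results, which are proved in Sections \ref{S:Backward}--\ref{S:KMT}. Section \ref{S:Sharp} proves sharpness. An appendix checks that our limit solves the equation of \citet{SSG}.

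\section{Model and Assumptions}\label{S:Model}

Fix $T>0$. Let $V,W^1,W^2,\dots$ be standard Brownian motions and $\mathfrak e_1,\mathfrak e_2,\dots$ standard exponential variables, all independent. The systematic factor is a strong solution on $[0,T]$ of $dX_t=b_0(X_t)dt+\sigma_0(X_t)dV_t$, $X_0=x_\circ$. Name $n\le N$ has a type $\pp^n=(\alpha_n,\bar\lambda_n,\sigma_n,\beta^C_n,\beta^S_n)$. Its intensity, its default time and the loss are given by
\begin{equation}\label{E:model}
\begin{aligned}
d\lambda^n_t&=-\alpha_n(\lambda^n_t-\bar\lambda_n)dt+\sigma_n\sqrt{\lambda^n_t}\,dW^n_t+\beta^C_n\,dL^N_t+\beta^S_n\lambda^n_t\,dX_t,\\
\tau^n&=\inf\Big\{t:\int_0^t\lambda^n_sds\ge\mathfrak e_n\Big\},\qquad L^N_t=\frac1N\sum_{n=1}^N\one_{\{\tau^n\le t\}}.
\end{aligned}
\end{equation}
This system has a unique nonnegative solution; see Section 3 of \citet{GSS}. Put $\chi^n_t=\one_{\{\tau^n>t\}}$. The processes $\cN^n_t=1-\chi^n_t-\int_0^t\lambda^n_s\chi^n_sds$ are martingales with no common jumps.

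For $K\ge1$ let $\PP=[0,K]^4\times[-K,K]$ and $\hat\PP=\PP\times\R_+\subset\R^6$. We assume throughout the first of the two conditions of \citet{SSG}.

\begin{condition}\label{C:iid}
The pairs $(\pp^n,\lambda^n_0)$ are i.i.d., with a law $\nu$ supported in $\PP\times[0,K]$, and are independent of $V$, $\{W^n\}$ and $\{\mathfrak e_n\}$.
\end{condition}

Let $\cV=\sigma(V_t:t\le T)$. Our bounds depend on the systematic factor only through the almost surely finite variable
\[
X^*=\sup_{t\le T}|X_t-x_\circ|+\int_0^T\sigma_0^2(X_t)\,dt .
\]

\section{Law of large numbers}\label{S:LLN}

Let $\mu^N_t=N^{-1}\sum_n\chi^n_t\delta_{(\pp^n,\lambda^n_t)}$, so that $L^N_t=1-\la1,\mu^N_t\ra$. We describe its limit after a change of variable that removes the integral against $X$. Set
\[
\kappa_t(\pp)=\exp\Big(-\alpha t+\beta^S(X_t-x_\circ)-\tfrac12(\beta^S)^2\int_0^t\sigma_0^2(X_s)ds\Big),\qquad \Theta_t(\pp,y)=(\pp,\kappa_t(\pp)y),
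\]
and define $a_t=\sigma^2/\kappa_t$, $\iota_t=\alpha\bar\lambda/\kappa_t$, $\gamma_t=\beta^C/\kappa_t$ and $\ell_t(\pp,y)=\kappa_t(\pp)y$. By It\^o's formula, $Y^n_t=\lambda^n_t/\kappa_t(\pp^n)$ satisfies
\begin{equation}\label{E:Y}
dY^n_t=\iota_t(\pp^n)dt+\gamma_t(\pp^n)dL^N_t+\sqrt{a_t(\pp^n)Y^n_t}\,dW^n_t .
\end{equation}
The measure $\mu^N_t$ is the image under $\Theta_t$ of $m^N_t=N^{-1}\sum_n\chi^n_t\delta_{(\pp^n,Y^n_t)}$.

Since $V$ is independent of the other inputs, we may fix its path. \emph{From now on $\BP$, $\BE$ and the $L^q$ norm $\|\cdot\|_q$ are conditional on $\cV$, except in the appendix.} The coefficients $\kappa,a,\iota,\gamma$ are then deterministic, continuous in $t$, entire in $\pp$ and nonnegative on $\PP$. On bounded sets of complex $\pp$ they are bounded in terms of $T$ and $X^*$. A prime will denote the derivative in the last coordinate of $\hat\PP$.

For a continuous $H\ge0$ on $[0,T]$ put
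\[
\cA^H_tf=\tfrac12a_tyf''+(\iota_t+\gamma_tH_t)f'-\ell_tf,\qquad
\la f,m^H_t\ra=\BE\Big[f(\pp,Y_t)e^{-\int_0^t\ell_s(\pp,Y_s)ds}\Big].
\]
Here $(\pp,Y_0)$ has law $\nu$, and $Y$ solves \eqref{E:Y} with $H_tdt$ in place of $dL^N_t$. Thus $\frac d{dt}\la f,m^H_t\ra=\la\cA^H_tf,m^H_t\ra$. There is exactly one continuous $Q\geq 0$ with $Q_t=\la\ell_t,m^Q_t\ra$; a short proof is included in Section \ref{S:Backward}. We write $m_t=m^Q_t$ and $\cA_t=\cA^Q_t$. The image $\bar\mu_t$ of $m_t$ under $\Theta_t$ is the limit of $\mu^N_t$ found by \citet{GSSS}. The limiting loss is
\[
L_t=1-\la1,\bar\mu_t\ra=\int_0^tQ_s\,ds .
\]

\section{Main Result: Strong Approximation Theorem}\label{S:Main}

The fluctuation process is $\Xi^N_t=\sqrt N(\mu^N_t-\bar\mu_t)$. It is the image under $\Theta_t$ of $\eta^N_t=\sqrt N(m^N_t-m_t)$.

Let $\cS$ be the space of smooth functions on $\hat\PP$ whose derivatives all have polynomial growth. We use the norms
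\[
|f|_{j,r}=\max_{i\le j}\ \sup_{\hat\PP}\frac{|\partial_y^if|}{(1+y)^r},\qquad
\|f\|_{j,r}=\max_{|\mathbf i|+i\le j}\ \sup_{\hat\PP}\frac{|\partial_\pp^{\mathbf i}\partial_y^if|}{(1+y)^r}.
\]
A path $(F_t)_{t\le T}$ of linear functionals on $\cS$ is \emph{admissible} if each $\la f,F_t\ra$ is c\`adl\`ag and, for some $j$ and every $r\geq0$, $\sup_t|\la f,F_t\ra|\le C_r\|f\|_{j,r}$ with a finite $C_r$. Define
\[
D_t(f)=\la\gamma_tf',m_t\ra,\qquad \cG_tf=\cA_tf+D_t(f)\ell_t,\qquad \Gamma_t(f)=a_ty(f')^2+\ell_t\big(f-D_t(f)\big)^2 .
\]
Let $\bar\eta_0$ be the centered Gaussian field with variance $\la f^2,\nu\ra-\la f,\nu\ra^2$. Let $\bar M$ be an independent Gaussian field, linear in $f$, such that $\la f,\bar M_t\ra$ is a continuous centered martingale with bracket $\int_0^t\la\Gamma_s(f),m_s\ra ds$. We show in Section \ref{S:Proof} that
\begin{equation}\label{E:limit}
\la f,\bar\eta_t\ra=\la f,\bar\eta_0\ra+\int_0^t\la\cG_sf,\bar\eta_s\ra ds+\la f,\bar M_t\ra,\qquad f\in\cS,
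\end{equation}
has a unique admissible solution. Put $\la f,\bar\Xi_t\ra=\la f\circ\Theta_t,\bar\eta_t\ra$. This is the fluctuation limit of \citet{SSG}; see Appendix \ref{A:SPDE}.

Write $[\xi]=1+|\xi|$. For $J,r\ge0$ let $H^{-J}_r$ be the Hilbert space of distributions $\eta$ with $(1+y^2)^{r/2}\eta\in H^{-J}(\R^6)$. Its norm is
\[
\|\eta\|_{H^{-J}_r}^2=\int_{\R^6}|\la e_{\xi,r},\eta\ra|^2[\xi]^{-2J}d\xi,\qquad e_{\xi,r}(\pp,y)=(1+y^2)^{r/2}e^{\mathrm i\xi\cdot(\pp,y)} .
\]
For two processes with values in a normed space, let $\cW_p(Z,\bar Z)$ be the infimum of $\big\|\sup_{t\le T}\|Z_t-\bar Z_t\|\big\|_p$ over all couplings of their conditional laws given $\cV$.

\begin{theorem}\label{T:Main}
Let $p\ge2$. For almost every path of $V$, the following hold for all $N\ge2$.
\begin{enumerate}
\item[(i)] Let $J>4$, $r\ge0$ and $0<\theta<\dfrac{J-4}{2(J+101)}$. Then $\bar\Xi$ has continuous paths in $H^{-J}_r$, and in this space
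\[
\cW_p(\Xi^N,\bar\Xi)\le CN^{-\theta}.
\]
\item[(ii)] Let $f$ be a polynomial on $\R^6$, or a vector of polynomials. Then
\[
\cW_p\big(\la f,\Xi^N\ra,\la f,\bar\Xi\ra\big)\le C\,\frac{(\log N)^{\cc}}{\sqrt N},
\]
where $\cc$ depends only on the degree of $f$.
\end{enumerate}
The constant $C$ depends only on $K,T,p$, an upper bound for $X^*$, and $(J,r,\theta)$ or $f$.
\end{theorem}

\begin{remark}
By (i) and dominated convergence, $(V,\Xi^N)$ converges in (unconditional) law to $(V,\bar\Xi)$ in $C[0,T]\times D_{H^{-J}_r}[0,T]$ for every $J>4$. Section 7 of \citet{SSG} proposes the weights $\rho=(1+|\hat\pp|^2)^{1/2}$ and $w=(1+|\hat\pp|^2)^{\beta}$, $\beta<-J$. Since $\rho\ge1$, the norm of their space $W_0^{-J}(w,\rho)$ is dominated by that of $H^{-J}_{2|\beta|}$ on distributions supported in $\hat\PP$. So, for these weights, (i) adds a rate to their convergence theorem and extends it from $J>10$ to $J>4$.
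\end{remark}

The second-order approximation of the loss is $\tilde L^N_t=L_t-N^{-1/2}\la1,\bar\Xi_t\ra$. Part (ii) with $f=1$ gives
\begin{equation}\label{E:loss}
\cW_p(L^N,\tilde L^N)\le C\,\frac{(\log N)^{\cc}}{N}
\end{equation}
with an absolute exponent $\cc$. The same bound therefore holds for the error in the conditional expectation of any payoff that is Lipschitz in the loss path for the uniform norm. The next result shows that \eqref{E:loss} is optimal up to the value of $\cc$, and that the range of $J$ is optimal.

\begin{theorem}\label{T:Sharp}
\begin{enumerate}
\item[(i)] Suppose $L_T>0$. For any sequence of couplings of $L^N$ and $\tilde L^N$,
\[
\BP\Big(\sup_{t\le T}|L^N_t-\tilde L^N_t|\ge\frac{\log N}{5N}\Big)\longrightarrow1 .
\]
\item[(ii)] There is a law $\nu$ satisfying Condition \ref{C:iid} for which, almost surely, the path of $\bar\Xi$ lies in none of the spaces $H^{-4}_r$.
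\end{enumerate}
\end{theorem}

\begin{remark}
We have not optimized $\cc$ or the number $101$. The rates are conditional on the systematic factor, and we do not claim that $C$ is integrable. If $\beta^S=0$ for all names, then $X$ can be taken constant and the rates are unconditional.
\end{remark}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We write $\eta^N$ as a solution of \eqref{E:limit} with a different forcing term. We then couple finitely many coordinates of the two forcing terms, and bound the effect of the remaining ones.

Constants $C$ may depend on $K,T,X^*$ and on fixed indices such as $p,J,r,j$. They never depend on $N$ or on the exponent $q$, which will grow with $N$. Exponents $\cc$ depend at most on $r$, and $c$ denotes an absolute constant. We often use Rosenthal's inequality with its dependence on the exponent \citep{Hit,RT}: for a real martingale with $M_0=0$ and for $q\ge2$,
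\begin{equation}\label{E:Ros}
\big\|\sup_t|M_t|\big\|_q\le cq\Big(\big\|\la M\ra_T^{1/2}\big\|_q+\big\|\sup_t|\Delta M_t|\big\|_q\Big).
\end{equation}

\subsection{The equation for the fluctuations}

Call a family $u=(u_s)$ in $\cS$ \emph{regular} if all $(\pp,y)$-derivatives of $u$ and $\partial_su$ are jointly continuous and have polynomial growth, uniformly in $s$. Norms of $u$ are understood as suprema over $s$. Put
\[
Y^n_*=1+\sup_{t\le T}Y^n_t,\qquad \mathsf Y_r=\frac1N\sum_n(Y^n_*)^r .
\]
At $s=\tau^n$, name $n$ is removed and every survivor moves by $\gamma_s/N$. By Taylor's formula, $N$ times the jump of $\la u_s,m^N_s\ra$ equals
\begin{equation}\label{E:jump}
\la\gamma_su'_s,m^N_{s-}\ra-u_s(\pp^n,Y^n_{s-})+\epsilon_n,\qquad |\epsilon_n|\le CN^{-1}|u|_{2,r}\big(\mathsf Y_r+(Y^n_*)^r\big).
\end{equation}
Apply It\^o's formula, compensate the first two terms of \eqref{E:jump}, and subtract the equation for $m$. The result is
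\begin{equation}\label{E:prelimit}
\la u_t,\eta^N_t\ra=\la u_0,\eta^N_0\ra+\int_0^t\la(\partial_s+\cG_s)u_s,\eta^N_s\ra ds+M^N_t(u)+R^N_t(u),
\end{equation}
where $R^N=R^{N,1}+R^{N,2}+R^{N,3}$ and
\begin{align*}
M^N_t(u)&=\frac1{\sqrt N}\sum_n\int_0^t\chi^n_s\big(\sqrt{a_sy}\,u_s'\big)(\pp^n,Y^n_s)\,dW^n_s+\frac1{\sqrt N}\sum_n\int_0^t\big(D_s(u_s)-u_s(\pp^n,Y^n_{s-})\big)d\cN^n_s,\\
R^{N,1}_t(u)&=\int_0^t\la\gamma_su_s',m^N_s-m_s\ra\la\ell_s,\eta^N_s\ra ds,\\
R^{N,2}_t(u)&=\frac1{\sqrt N}\sum_n\int_0^t\la\gamma_su_s',m^N_{s-}-m_s\ra d\cN^n_s,\qquad
R^{N,3}_t(u)=\frac1{\sqrt N}\sum_n\epsilon_n\one_{\{\tau^n\le t\}}.
\end{align*}
The martingale $M^N(u)$ has bracket $\int_0^t\la\Gamma_s(u_s),m^N_s\ra ds$.

\subsection{Coordinates}

Choose a nonnegative $\omega\in C^\infty_c(-1,1)$ with $\sum_{l\ge0}\omega(y-l)=1$ on $\R_+$. For an integer $l\ge0$ and $\bk\in\{0,1,\dots\}^6$, let $\mathsf T_{l,\bk}$ be the tensor product Chebyshev polynomial of degree $\bk$ on the box $\PP\times[(l-1)^+,l+1]$. Put $\phi_{l,\bk}=\omega(y-l)\mathsf T_{l,\bk}$. If $\hat g(l,\bk)$ are the Chebyshev coefficients of $g\in\cS$ on that box, then
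\begin{equation}\label{E:atoms}
g=\sum_{l,\bk}\hat g(l,\bk)\phi_{l,\bk},\qquad |\hat g(l,\bk)|\le C\|g\|_{j,r}\frac{(1+l)^r}{[\bk]^{j}},\qquad \|\phi_{l,\bk}\|_{j,r}\le C\frac{[\bk]^{2j}}{(1+l)^{r}} .
\end{equation}
The first bound is the decay of Fourier coefficients after the cosine substitution. The second is Markov's inequality for polynomials. For each $j$ the series converges in $\|\cdot\|_{j,r}$ when $r$ is large, so admissible functionals may be applied term by term.

\subsection{Three auxiliary results}

The first result solves the linear equation. It is proved in Section \ref{S:Backward}.

\begin{lemma}\label{L:Linear}
There are linear operators $U_{s,t}$ on $\cS$, $s\le t$, with the following properties.
\begin{enumerate}
\item[(a)] For admissible $F$, the equation $\la f,\Delta_t\ra=\la f,F_t\ra+\int_0^t\la\cG_sf,\Delta_s\ra ds$, $f\in\cS$, has a unique admissible solution. It is given by
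\[
\la f,\Delta_t\ra=\la f,F_t\ra+\int_0^t\la\cG_sU_{s,t}f,F_s\ra ds .
\]
\item[(b)] For $r\ge1$, $\|\cG_sU_{s,t}f\|_{j,r+j+3}\le C\|f\|_{2j+4,r}$.
\item[(c)] If $f$ is a polynomial and $g$ is $f\circ\Theta_t$ or $\cG_sU_{s,t}(f\circ\Theta_t)$, then $|\hat g(l,\bk)|\le Ce^{Cl-|\bk|/C}$.
\end{enumerate}
\end{lemma}

The second collects the estimates for the pool. It is proved in Section \ref{S:Moments}.

\begin{lemma}\label{L:Est}
Let $r\ge1$, $q\ge2$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For regular $u$, $\big\|\sup_t|R^N_t(u)|\big\|_q\le Cq^{\cc}N^{-1/2}|u|_{3,r}$.
\item[(b)] $\big\|\sup_t|\la e_{\xi,r},\eta^N_t\ra|\big\|_p\le C[\xi]^{1+\varepsilon}$.
\item[(c)] If $\psi\in\cS$, $\psi\ge0$, $|\psi|_{3,1}\le1$ and $q\ge\log N$, then for every $t$
\[
\|\la\psi,\eta^N_t\ra\|_q\le Cq^{\cc}\big(\la\psi,m_t\ra+N^{-1}\big)^{1/2}.
\]
\item[(d)] For $\phi=\phi_{l,\bk}$, both $\sup_t|\la\phi,\eta^N_0\ra+M^N_t(\phi)|$ and $\sup_t|\la\phi,\bar\eta_0+\bar M_t\ra|$ have $L^p$ norm at most $C[\bk]^2e^{-l/C}$.
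\end{enumerate}
\end{lemma}

By (d) and \eqref{E:atoms} with $j=9$, the series $\sum\hat g(l,\bk)\la\phi_{l,\bk},\bar\eta_0+\bar M_t\ra$ defines an admissible version of $\bar\eta_0+\bar M$ that is continuous in $t$. Lemma \ref{L:Linear}(a) then gives existence and uniqueness for \eqref{E:limit}.

The third result does not refer to the model. It is proved in Section \ref{S:KMT}.

\begin{theorem}\label{T:KMT}
Let $0<\delta\le1/3$, $p\ge2$ and $q\ge2p\log(1/\delta)$. Let $(M_t)_{t\le1}$ be a square integrable martingale in $\R^d$ with $M_0=0$, $|\Delta M_t|\le\delta$ and $\la M\ra_t=\int_0^t\hat\Sigma_sds$, where $\hat\Sigma$ is predictable. Let $\Sigma_s$ be deterministic and continuous, with $0\le\Sigma_s\le\Id$. Assume that for all $s$ and all unit vectors $e$,
\begin{equation}\label{E:hyp}
\big\|e^\top(\hat\Sigma_s-\Sigma_s)e\big\|_q\le\delta\big(e^\top\Sigma_se+\delta^2\big)^{1/2}.
\end{equation}
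Let $\zeta$ be a random vector that is measurable at time $0$. Then $(\zeta,M)$ can be coupled with a continuous centered Gaussian martingale $G$ with bracket $\int_0^t\Sigma_sds$, independent of $\zeta$, so that
\[
\Big\|\sup_{t\le1}|M_t-G_t|\Big\|_p\le c\,d^3q^5\delta .
\]
\end{theorem}

\subsection{The coupling}

Let $N$ be large and $q=\lceil(\log N)^2\rceil$. Given an integer $k_*\ge1$, let
\[
\mathcal I=\{(l,\bk):l\le q,\ \max_ik_i\le k_*\},\qquad d=|\mathcal I|\le cqk_*^6 .
\]
Put $\mathsf b=C_1\sqrt d\,k_*^8$, and consider the $\R^d$-valued variables
\[
\zeta=\mathsf b^{-1}\big(\la\phi_{l,\bk},\eta^N_0\ra\big)_{(l,\bk)\in\mathcal I},\qquad M_t=\mathsf b^{-1}\big(M^N_{Tt}(\phi_{l,\bk})\big)_{(l,\bk)\in\mathcal I}.
\]
For a unit vector $e$, the function $\phi=\mathsf b^{-1}\sum e_{l,\bk}\phi_{l,\bk}$ satisfies $|\phi|_{4,0}\le C/C_1$ by \eqref{E:atoms}. The bracket of $e\cdot M$ has density $\la\psi,m^N_{Tt-}\ra$, where $\psi=T\Gamma_{Tt}(\phi)\ge0$. Define $\Sigma_t$ by $e^\top\Sigma_te=\la\psi,m_{Tt}\ra$. If $C_1$ is large enough, then $|\psi|_{3,1}\le1$ and $\Sigma_t\le\Id$, and the jumps of $M$ and the $N$ summands of $\zeta$ are bounded by $N^{-1/2}$. Lemma \ref{L:Est}(c) now gives \eqref{E:hyp} with $\delta=Cq^{\cc}N^{-1/2}$. For large $N$, Theorem \ref{T:KMT} applies and provides $G$.

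For the initial data we use Theorem 1.1 of \citet{Zai87} together with Strassen's theorem. They state that, for any $x>0$, a sum $\zeta$ of independent centered vectors in $\R^d$ bounded by $\delta$ can be coupled with a centered Gaussian vector $\bar\zeta$ of the same covariance so that
\[
\BP(|\zeta-\bar\zeta|>x)\le cd^{5/2}\exp\big(-x/(cd^{5/2}\delta)\big).
\]
Take $x=cd^{5/2}q\delta$. Since $\|\zeta\|_{2p}+\|\bar\zeta\|_{2p}\le C$ and $e^{-q/(2p)}\le\delta$, H\"older's inequality gives $\|\zeta-\bar\zeta\|_p\le Cd^{5/2}q\delta$.

Draw $\bar\zeta$ given $\zeta$ with fresh randomness. Then $\bar\zeta$ is independent of $G$, so $\mathsf b(\bar\zeta,G_{\cdot/T})$ has the law of the $\mathcal I$-coordinates of $(\bar\eta_0,\bar M)$. Drawing all other variables from their conditional laws gives a coupling of $\eta^N$ and $\bar\eta$.

By \eqref{E:limit} and \eqref{E:prelimit}, $\Delta=\eta^N-\bar\eta$ solves the equation of Lemma \ref{L:Linear}(a) with
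\[
F=(\eta^N_0+M^N)-(\bar\eta_0+\bar M)+R^N .
\]
This $F$ is admissible because $\Delta$ is. Let $\mathsf e(l,\bk)=\|\sup_t|\la\phi_{l,\bk},F_t\ra|\|_p$. Note that $\mathsf b\,d^3\le Cq^{7/2}k_*^{29}$. Using Lemma \ref{L:Est}(d) outside $\mathcal I$ and Lemma \ref{L:Est}(a) for $R^N$, we get for every $r'\geq1$
\begin{equation}\label{E:coord}
\mathsf e(l,\bk)\le\frac{Cq^{\cc}k_*^{29}}{\sqrt N}\one_{\mathcal I}(l,\bk)+C[\bk]^2e^{-l/C}\one_{\mathcal I^c}(l,\bk)+\frac{C_{r'}[\bk]^6}{\sqrt N(1+l)^{r'}} .
\end{equation}
Given test functions $(f_t)_{t\le T}$, let $\mathsf g(l,\bk)$ be the supremum of $|\hat g(l,\bk)|$ over $g=f_t$ and $g=\cG_sU_{s,t}f_t$, $s\le t\le T$. Lemma \ref{L:Linear}(a),(b) and \eqref{E:atoms} give, for every $j$ and every $r\ge1$,
\begin{equation}\label{E:master}
\Big\|\sup_t|\la f_t,\Delta_t\ra|\Big\|_p\le(1+T)\sum_{l,\bk}\mathsf g(l,\bk)\,\mathsf e(l,\bk),\qquad
\mathsf g(l,\bk)\le C\frac{(1+l)^{r+j+3}}{[\bk]^{j}}\sup_t\|f_t\|_{2j+4,r}.
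\end{equation}

\subsection{Proof of part (i)}

Let $\Lambda=N^{1/(2(J+101))}$ and $k_*=\lceil\Lambda^3\rceil$. Take $f_t=e_{\xi,r}$ with $r\ge1$ and $[\xi]\le\Lambda$, so that $\|f_t\|_{2j+4,r}\le C\Lambda^{2j+4}$. Insert \eqref{E:coord} in \eqref{E:master}.
\begin{itemize}
\item With $j=7$, the first term contributes at most $Cq^{\cc}\Lambda^{87+18}N^{-1/2}$.
\item With $j=9$, the part $l>q$ of the second term contributes at most $C\Lambda^{22}e^{-q/C}$.
\item For any $j\ge9$, the rest of the second term contributes at most $C\Lambda^{2j+4}k_*^{8-j}\le C\Lambda^{28-j}$. We take $j\ge J+24$.
\item With $j=13$ and $r'$ large, the third term contributes at most $C\Lambda^{30}N^{-1/2}$.
\end{itemize}
Since $\Lambda^{105}N^{-1/2}=\Lambda^{4-J}$, we conclude that
\begin{equation}\label{E:low}
\Big\|\sup_t|\la e_{\xi,r},\Delta_t\ra|\Big\|_p\le Cq^{\cc}\Lambda^{4-J},\qquad[\xi]\le\Lambda .
\end{equation}
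Letting $N\to\infty$ with $\xi$ fixed shows that Lemma \ref{L:Est}(b) also holds for $\bar\eta$. Use that bound for $[\xi]>\Lambda$, with $\varepsilon<J-4$. Minkowski's inequality gives
\[
\Big\|\sup_t\|\Delta_t\|_{H^{-J}_r}\Big\|_p^2\le\int_{\R^6}\Big\|\sup_t|\la e_{\xi,r},\Delta_t\ra|\Big\|_p^2[\xi]^{-2J}d\xi\le Cq^{\cc}\Lambda^{8-2J}+C\Lambda^{8-2J+2\varepsilon}.
\]
This is at most $CN^{-2\theta}$ when $\varepsilon$ is small. The same computation bounds $\sup_t\|\eta^N_t\|_{H^{-J}_r}$ and $\sup_t\|\bar\eta_t\|_{H^{-J}_r}$ in $L^p$. That covers the small values of $N$ in both parts of the theorem.

It remains to undo the change of variable. Let $\varphi\in C^\infty_c(\R^5)$ equal $1$ near $\PP$, and let $r_1=r+J+1$ with $r\geq 0$. By the chain rule, the map
\[
g\longmapsto\varphi(\pp)(1+y^2)^{-r_1/2}\big(1+\kappa_t(\pp)^2y^2\big)^{r/2}\,g\circ\Theta_t
\]
is bounded on $H^j(\R^6)$ for integers $0\le j\le J+1$, uniformly in $t$. By interpolation it is bounded on $H^J(\R^6)$. By duality, $\|\Xi^N_t-\bar\Xi_t\|_{H^{-J}_r}\le C\|\Delta_t\|_{H^{-J}_{r_1}}$, which proves the rate.

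In the same way $\bar\Xi$ is bounded in $H^{-J'}_r$ for $4<J'<J$. The function $\la e_{\xi,r},\bar\Xi_t\ra$ is continuous in $t$, and bounded for $t\le T$ and $\xi$ in a bounded set. Hence $\bar\Xi$ is continuous in $H^{-J}_r$. \qed

\subsection{Proof of part (ii)}

Take $k_*=\lceil(\log N)^3\rceil$. The coupling does not depend on $f$, so we may assume that $f$ is scalar, of degree at most $r$ with $r\ge1$. The functions $f_t=f\circ\Theta_t$ satisfy $\|f_t\|_{j,r}\le C$ for every $j$.

As above, the first and third terms of \eqref{E:coord} contribute at most $Cq^{\cc}k_*^{29}N^{-1/2}$ to \eqref{E:master}. The part $l>q$ of the second term contributes at most $Ce^{-q/C}$. In the remaining part $l\le q$ and $|\bk|>k_*$, and Lemma \ref{L:Linear}(c) bounds it by $Ce^{Cq-k_*/C}$. The last two quantities are $O(N^{-1})$. Since $\la f_t,\Delta_t\ra=\la f,\Xi^N_t-\bar\Xi_t\ra$, the proof is complete. \qed

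\section{The backward equation and uniqueness}\label{S:Backward}

Suppose that $Y\ge0$ starts from $y$ and solves $dY=dA+\sqrt{a_tY}\,dW$, where $A$ is adapted and nondecreasing with total increase at most $C$. For continuous martingales the Burkholder--Davis--Gundy constant is at most $c\sqrt q$. After localization this gives $\|\sup Y\|_q\le y+C+C(q\|\sup Y\|_q)^{1/2}$, and hence
\begin{equation}\label{E:mom}
\Big\|\sup_{t\le T}Y_t\Big\|_q\le C(y+q),\qquad q\ge2 .
\end{equation}
In particular $\BP(\sup_tY_t\ge l-1)\le Ce^{-l/C}$ when $y\le K$. This applies to each $Y^n$, because $L^N\le1$.

\begin{lemma}\label{L:P}
Let $H\ge0$ be continuous with $\int_0^TH\le2$, and let $f\in\cS$. The problem $(\partial_s+\cA^H_s)u_s=0$, $u_t=f$, has a unique regular solution $u_s=P^H_{s,t}f$ on $[0,t]$. It is continuous in $(s,t)$ with all its $(\pp,y)$-derivatives, and nonnegative if $f$ is. Moreover
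\[
|P^H_{s,t}f|_{j,r}\le C|f|_{j,r},\qquad\|P^H_{s,t}f\|_{j,r+j}\le C\|f\|_{2j,r},\qquad\sup_{\hat\PP}|(P^H_{s,t}\ell_t)'|\le C .
\]
\end{lemma}

\begin{proof}
Let $u$ be a regular solution. Differentiating $i$ times in $y$ gives
\[
\big(\partial_s+\cA^H_s+\tfrac i2a_s\partial_y\big)\partial^i_yu=i\kappa_s\partial_y^{i-1}u .
\]
The operator on the left corresponds to a killed square-root diffusion to which \eqref{E:mom} applies. The Feynman--Kac formula and induction on $i$ give uniqueness, positivity and the first bound.

Now apply $\partial^{\mathbf i}_\pp$ as well. Each new source term has fewer $\pp$-derivatives, at most two more $y$-derivatives, and a coefficient bounded by $C(1+H_s)(1+y)$. Induction on $|\mathbf i|$, and then on $i$, gives
\[
|\partial^{\mathbf i}_\pp\partial^i_yu_s|\le C(1+y)^{r+|\mathbf i|}\|f\|_{2|\mathbf i|+i,r}.
\]
This implies the second bound.

For existence, first let $f=g(\pp)e^{-zy}$ with $g$ smooth and $\operatorname{Re}z\ge0$. The usual affine ansatz gives $u_s=ge^{-A_s-B_sy}$, where
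\begin{equation}\label{E:Ric}
-\partial_sB_s=\kappa_s-\tfrac12a_sB_s^2,\quad B_t=z,\qquad A_s=\int_s^t(\iota_v+\gamma_vH_v)B_v\,dv .
\end{equation}
We have $-\partial_s\operatorname{Re}B>0$ on the imaginary axis, and $-\partial_s|B|^2\le2\kappa|B|$ to its right. So $B$ exists on $[0,t]$, has nonnegative real part, and is smooth in $\pp$ and $z$. Hence $u$ is regular.

A general $f\in\cS$ is a limit of trigonometric polynomials in $\|\cdot\|_{j,r+1}$ whenever $\|f\|_{j,r}<\infty$: cut $f$ off at a large value of $y$, extend it smoothly and periodically, and truncate the Fourier series. By the second bound the corresponding solutions converge. This gives existence and continuity.

Finally, $P^H_{s,t}\ell_t=\kappa_t(\partial_zA_s+y\,\partial_zB_s)e^{-A_s-B_sy}$ evaluated at $z=0$. There $A$, $B$, $\partial_zA$ and $\partial_zB$ all lie in $[0,C]$. The third bound follows because $Bye^{-By}\le1$.
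\end{proof}

Differentiating $\la P^{\tilde H}_{s,t}f,m^H_s\ra$ in $s$ gives
\begin{equation}\label{E:Duh}
\la f,m^H_t-m^{\tilde H}_t\ra=\int_0^t(H_s-\tilde H_s)\big\la\gamma_s(P^{\tilde H}_{s,t}f)',m^H_s\big\ra ds,
\end{equation}
and the right side is at most $C|f|_{1,r}\int_0^t|H-\tilde H|$ in absolute value. Also $\int_0^T\la\ell_t,m^H_t\ra dt=1-\la1,m^H_T\ra\le1$. So some power of the map $H\mapsto\la\ell_\cdot,m^H_\cdot\ra$ is a contraction, in the uniform norm, on the continuous $H\ge0$ with $\int H\le1$. This proves that $Q$ exists and is unique, and $Q\le C$ by \eqref{E:mom}. We write $P_{s,t}=P^Q_{s,t}$.

\begin{proof}[Proof of Lemma \ref{L:Linear}]
By Lemma \ref{L:P}, a regular $u$ solves $(\partial_s+\cG_s)u_s=0$, $u_t=f$, if and only if
\begin{equation}\label{E:U}
u_s=P_{s,t}f+\int_s^t\vartheta_vP_{s,v}\ell_v\,dv,\qquad\text{where}\quad\vartheta_s=D_s(P_{s,t}f)+\int_s^t\vartheta_vD_s(P_{s,v}\ell_v)\,dv .
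\end{equation}
The scalar Volterra equation has a bounded continuous kernel. It therefore has a unique solution, with $|\vartheta|\le C|f|_{1,r}$. Put $U_{s,t}f=u_s$. Lemma \ref{L:P} gives $\|U_{s,t}f\|_{j+2,r+j+2}\le C\|f\|_{2j+4,r}$, and (b) follows.

If $\Delta$ is an admissible solution, then $s\mapsto\la U_{s,t}f,\Delta_s-F_s\ra$ is absolutely continuous, vanishes at $0$, and has derivative $\la\cG_sU_{s,t}f,F_s\ra$. This gives the formula in (a), and hence uniqueness. Conversely,
\[
U_{s,t}f=f+\int_s^tU_{s,v}\cG_vf\,dv,
\]
because both sides solve the same backward problem. By this identity and Fubini's theorem, the formula in (a) defines a solution. It is admissible by (b).

For (c), consider \eqref{E:Ric} with $H=Q$. Its solution is bounded for $(\pp,z)\in\PP\times\{0\}$. By Gronwall's inequality it stays bounded, and is holomorphic, for complex $(\pp,z)$ within distance $1/C$ of that set, uniformly in $s\le t$. Now $P_{s,t}y^i=(-\partial_z)^ie^{-A_s-B_sy}|_{z=0}$, and $f\circ\Theta_t$ is a polynomial in $y$ with entire coefficients. By \eqref{E:U}, each function $g$ in (c) is thus holomorphic for $\pp$ in a fixed complex neighborhood of $\PP$ and $y\in\mathbb C$, where $|g|\le Ce^{C|y|}$. Bernstein's bound for the Chebyshev coefficients of a holomorphic function, applied in each variable, gives (c).
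\end{proof}

\section{Moment estimates for the fluctuation process}\label{S:Moments}

This section proves Lemma \ref{L:Est}. By \eqref{E:mom}, $\|\mathsf Y_r\|_q\le Cq^r$. Also $N^{-1/2}\max_n(Y^n_*)^r\le\mathsf Y_{2r}^{1/2}$, which controls the jumps. Hence \eqref{E:Ros} and \eqref{E:jump} give
\begin{equation}\label{E:crude}
\Big\||\la u_0,\eta^N_0\ra|+\sup_t\big(|M^N_t(u)|+|R^{N,2}_t(u)|+|R^{N,3}_t(u)|\big)\Big\|_q\le Cq^{\cc}\big(|u|_{1,r}+N^{-1/2}|u|_{2,r}\big).
\end{equation}
Take $u_s=P_{s,t}f$ in \eqref{E:prelimit}. The two terms not covered by \eqref{E:crude} add up to
\[
\int_0^t\la\gamma_su_s',m^N_s\ra\la\ell_s,\eta^N_s\ra ds .
\]
For $f=\ell_t$ the first factor is bounded by $C$, by Lemma \ref{L:P}. Gronwall's inequality then yields $\|\la\ell_t,\eta^N_t\ra\|_q\le Cq^{\cc}$. For general $f$ that factor is at most $C|f|_{1,r}\mathsf Y_r$, and H\"older's inequality yields
\begin{equation}\label{E:fixed}
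\|\la f,\eta^N_t\ra\|_q\le Cq^{\cc}\big(|f|_{1,r}+N^{-1/2}|f|_{2,r}\big).
\end{equation}
In the same way, $\sup_t|R^{N,1}_t(u)|$ obeys the bound \eqref{E:crude} for every regular $u$.

\begin{proof}[Proof of Lemma \ref{L:Est}(a)]
By \eqref{E:fixed}, $\|\la\gamma_su_s',m^N_s-m_s\ra\|_{2q}\le Cq^{\cc}N^{-1/2}|u|_{3,r}$. With H\"older's inequality this bounds $R^{N,1}$. It also bounds the bracket of $R^{N,2}$, which is $\int\la\gamma_su'_s,m^N_s-m_s\ra^2\la\ell_s,m^N_s\ra ds$. The jumps of $R^{N,2}$ and the total variation of $R^{N,3}$ are at most $CN^{-1/2}|u|_{2,r}\mathsf Y_r$. Apply \eqref{E:Ros}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Est}(b)]
Let $f=e_{\xi,r}$, so that $|f|_{j,r}\le C[\xi]^j$. If $[\xi]\ge\sqrt N$, use $|\la f,\eta^N_t\ra|\le C\sqrt N\,\mathsf Y_r$.

Otherwise, fix $q\ge\max(p,3/\varepsilon)$. The right sides of \eqref{E:crude} with $u=f$, and of \eqref{E:fixed}, are then at most $C[\xi]$. Moreover $\|\la\cG_sf,\eta^N_s\ra\|_q\le C[\xi]^4$ by \eqref{E:fixed}. So, by \eqref{E:prelimit}, the supremum of $|\la f,\eta^N_t\ra|$ over an interval of length $[\xi]^{-3}$ has $L^q$ norm at most $C[\xi]$. Covering $[0,T]$ by $C[\xi]^3$ such intervals costs a factor $C[\xi]^{3/q}$.
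\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Est}(c)]
Let $u_s=P_{s,t}\psi\ge0$, $z=\la\psi,m_t\ra$ and $D_s=D_s(u_s)$. Then $\la u_s,m_s\ra=z$ for all $s\le t$, $|u|_{3,1}\le C$ and $|D_s|\le C$. We first draw two consequences of positivity.

For small $\varepsilon>0$, the function $H_s=Q_s(1-\varepsilon D_{s\wedge t})$ lies between $0$ and $2Q_s$. Apply \eqref{E:Duh} with $\tilde H=Q$, first to $\psi$ and then to $\gamma_su_s'$. This gives
\[
0\le\la\psi,m^H_t\ra\le z-\varepsilon\int_0^tD_s^2Q_sds+C\varepsilon^2\Big(\int_0^t|D_s|Q_sds\Big)^2 .
\]
Since $\int Q\le1$, the last square is at most $\int_0^tD_s^2Q_sds$. Choosing $\varepsilon$ to be a small constant, we obtain
\begin{equation}\label{E:pos1}
\int_0^tD_s^2Q_s\,ds\le Cz .
\end{equation}

Next, let $\mathsf h=C(1+y)$ bound $|u_s'|$ and $|u_s''|$ within distance $1$ of $y$. Taylor's formula at the nonnegative point $y-(y\wedge1)u_s'(y)/\mathsf h$ gives $0\le u_s-(y\wedge1)(u_s')^2/(2\mathsf h)$. Therefore
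\begin{equation}\label{E:pos2}
\Gamma_s(u_s)\le C(1+y)^2u_s+2D_s^2\ell_s .
\end{equation}

Put
\[
x=\sup_{s\le t}\|\la u_s,\eta^N_s\ra\|_q<\infty,\qquad I=\int_0^t|D_s|\,\|\la\ell_s,\eta^N_s\ra\|_q\,ds .
\]
As $q\ge\log N$, \eqref{E:mom} gives $\|\max_nY^n_*\|_{2q}\le CqN^{1/(2q)}\le Cq$. Write $m^N=m+N^{-1/2}\eta^N$ and use \eqref{E:pos2} and \eqref{E:pos1}. This yields
\[
\|\la M^N(u)\ra_t\|_{q/2}\le Cq^2(z+N^{-1/2}x)+Cz+CN^{-1/2}I .
\]
The jumps of $M^N(u)$ are at most $CN^{-1/2}\max_nY^n_*$. The function $u_0$ is bounded on the support of $\nu$, so $\la u_0^2,\nu\ra\le Cz$. Since $(\partial_s+\cG_s)u_s=D_s\ell_s$, equations \eqref{E:prelimit} and \eqref{E:Ros} and part (a) give
\[
x\le I+Cq^{\cc}\big(z+N^{-1}+N^{-1/2}(x+I)\big)^{1/2}.
\]
By Young's inequality, $x\le3I+Cq^{\cc}(z+N^{-1})^{1/2}$.

Let $\varrho_s=\|\la\ell_s,\eta^N_s\ra\|_q(Q_s+N^{-1})^{-1/2}$. The Cauchy--Schwarz inequality and \eqref{E:pos1} give $I^2\le C(z+N^{-1})\int_0^t\varrho_s^2ds$. Hence
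\[
\|\la\psi,\eta^N_t\ra\|_q^2\le C(z+N^{-1})\Big(q^{\cc}+\int_0^t\varrho_s^2ds\Big).
\]
Taking $\psi=\ell_t/C$ and using Gronwall's inequality shows that $\varrho\le Cq^{\cc}$. Inserting this bound proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Est}(d)]
The function $\phi$ vanishes unless $|y-l|\le1$, and $|\phi|_{1,0}\le C[\bk]^2$. By the tail bound after \eqref{E:mom}, $|D_s(\phi)|\le C[\bk]^2e^{-l/C}$. So the bracket of $M^N(\phi)$ and its squared jumps are at most
\[
C[\bk]^4\Big(\frac{1+l}N\sum_n\one_{\{Y^n_*\ge l\}}+e^{-l/C}\mathsf Y_1\Big).
\]
This variable has $L^{p/2}$ norm at most $C[\bk]^4e^{-l/C}$. The bracket of $\la\phi,\bar M\ra$ satisfies the same bound. The initial terms are bounded in $L^p$, and vanish for $l>K+1$. Apply \eqref{E:Ros}.
\end{proof}

\section{Strong approximation of martingales}\label{S:KMT}

We prove Theorem \ref{T:KMT}, first when $\hat\Sigma=\Sigma$ and then in general.

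\subsection{Imitating a jump by later noise}

Choose $n=2^h$ with $\delta^{-2}\le n<2\delta^{-2}$. Then $h\le cq$ and $n^{1/q}\le c$. Let $t_k=k/n$ and diagonalize
\[
\int_{t_{k-1}}^{t_k}\Sigma_s\,ds=\sum_{i=1}^dw_{k,i}\,e_{k,i}e_{k,i}^\top\le\delta^2\,\Id ,
\]
with $(e_{k,i})_i$ orthonormal. A path on the grid is an element $z=(z_u)_{1\le u\le n}$ of $(\R^d)^n$. A jump $x\in\R^d$ during $(t_{k-1},t_k]$ changes the path by $S_kx=(x\one_{\{u\ge k\}})_u$. For $0\le j\le h$, split $\{1,\dots,n\}$ into $2^j$ consecutive blocks of equal length, the blocks of level $j$. Let $I_j(k)$ be the one that contains $k$.

Put $\rho^2=dq\delta^2$. Let $g_{l,i}\in\R$, and $g_I\in\R^d$ for blocks $I$ of all levels, be independent standard Gaussians. For fixed $k$, write $\bg=\big((g_{l,i})_{l>k},(g_I)_I\big)$ and define
\[
\Upsilon=\rho\sqrt{h+1}\sum_I\one_I\,g_I,\qquad \mathsf B_k\bg=\sum_{l>k}\sum_i\sqrt{w_{l,i}}\,g_{l,i}\,S_le_{l,i}+\Upsilon .
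\]
Thus $\mathsf B_k$ is a linear map into $(\R^d)^n$. The vector $\mathsf B_k\bg$ consists of the Gaussian increments after $t_k$ and a small smoothing noise. The set $\{k,\dots,n\}$ is a disjoint union of at most $h+1$ blocks. Hence, for every $x\in\R^d$,
\begin{equation}\label{E:tree}
S_kx=\mathsf B_k\bs\quad\text{for some $\bs$ that involves only the coordinates $g_I$ and has }|\bs|\le|x|/\rho .
\end{equation}
Much smaller shifts suffice, on average, if the jump need only be matched outside a block.

\begin{lemma}\label{L:Shift}
There are deterministic vectors $\bs^j_{k,i}$, for $0\le j\le h$, $k\le n$ and $i\le d$, such that:
\begin{enumerate}
\item[(a)] $\mathsf B_k\bs^j_{k,i}$ agrees with $S_ke_{k,i}$ outside $I_j(k)$, and everywhere if $j=h$;
\item[(b)] $\max_u|(\mathsf B_k\bs^j_{k,i})_u|\le c\sqrt{dq}$ and $|\bs^j_{k,i}|\le1/\rho$;
\item[(c)] $\sum_{k\in I}\sum_iw_{k,i}|\bs^j_{k,i}|^2\le cdq^2$ for every block $I$ of level $j$.
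\end{enumerate}
\end{lemma}

\begin{proof}
For $j=h$ use \eqref{E:tree} and $w_{k,i}\le\rho^2$. Now fix a block $I$ of level $j<h$. Let $\alpha$ range over $\rho^2,2\rho^2,4\rho^2,\dots$, up to the first value $\alpha_*\ge1$. There are at most $cq$ such values.

For each $\alpha$ separately, go through $k\in I$ in decreasing order. Let
\[
A_k=\rho^2\Id+\sum_{\substack{(l,i)\text{ selected}\\ l\in I,\ l>k}}w_{l,i}\,e_{l,i}e_{l,i}^\top,
\]
and \emph{select} the pair $(k,i)$ if $e_{k,i}^\top A_k^{-1}e_{k,i}>1/\alpha$. We have $0\le A_{k-1}-A_k\le\delta^2\Id\le A_k$. Since $\log(1+x)\ge x/2$ on $[0,1]$,
\[
\log\det A_{k-1}-\log\det A_k\ge\tfrac12\operatorname{tr}\big(A_k^{-1}(A_{k-1}-A_k)\big)\ge\frac1{2\alpha}\sum_{i:\,(k,i)\text{ selected}}w_{k,i}.
\]
All these matrices lie between $\rho^2\Id$ and $(1+\rho^2)\Id$. Summing over $k$, we see that the total weight $\mathsf w_\alpha$ of the selected pairs satisfies
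\begin{equation}\label{E:weight}
\mathsf w_\alpha\le2\alpha d\log(1+\rho^{-2})\le c\alpha dq .
\end{equation}

Nothing is selected for $\alpha=\rho^2$. Given $(k,i)$, let $\alpha=\alpha(k,i)$ be the largest value for which this pair is not selected. Put $v=A_k^{-1}e_{k,i}$, with the matrix $A_k$ of that value. Then
\begin{equation}\label{E:decomp}
e_{k,i}=\rho^2v+\sum w_{l,i'}(e_{l,i'}\cdot v)\,e_{l,i'},
\end{equation}
where the sum is over the selected pairs with $l\in I$ and $l>k$. Define $\bs^j_{k,i}$ as follows. Its coordinate at each such pair is $\sqrt{w_{l,i'}}\,(e_{l,i'}\cdot v)$. Its $g_I$-coordinates are given by \eqref{E:tree} with $x=\rho^2v$. All other coordinates are zero. Then
\[
\mathsf B_k\bs^j_{k,i}=\rho^2S_kv+\sum w_{l,i'}(e_{l,i'}\cdot v)S_le_{l,i'} .
\]
This path vanishes before $k$, and by \eqref{E:decomp} it equals $e_{k,i}$ after the end of $I$. This is (a).

Next, $|\bs^j_{k,i}|^2\le v^\top A_kv\le1/\alpha\le\rho^{-2}$. By the Cauchy--Schwarz inequality and \eqref{E:weight}, each coordinate of the path has norm at most $\rho^2|v|+(\mathsf w_\alpha/\alpha)^{1/2}\le c\sqrt{dq}$. This is (b).

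Finally, a pair with $\alpha(k,i)=\alpha<\alpha_*$ is selected for $2\alpha$. The total weight of all pairs is at most $d$. So the sum in (c) is at most $d/\alpha_*+\sum_{\alpha<\alpha_*}\mathsf w_{2\alpha}/\alpha\le cdq^2$.
\end{proof}

\subsection{Deterministic bracket}\label{SS:Det}

Assume $\hat\Sigma=\Sigma$. The compensator of the jump measure of $M$ then has the form $\Pi_t(dx)dt$. Here $\Pi_t$ is supported in $\{|x|\le\delta\}$ and $\int xx^\top\Pi_t(dx)\le\Sigma_t$. Take $G$ and $\Upsilon$ independent of each other and of the filtration of $M$, and interpolate by
\[
Z_t=\big(M_{t\wedge t_u}+G_{t_u}-G_{t\wedge t_u}\big)_{u\le n}+\Upsilon .
\]
On the grid, $Z_0=G+\Upsilon$ and $Z_1=M+\Upsilon$. We show that the law of $(\zeta,Z_t)$ is transported by a small velocity field.

Let $\Phi$ be a smooth compactly supported function of $(\zeta,z)$. We suppress $\zeta$, and all derivatives are in $z$. Fix $k$ and let $t\in(t_{k-1},t_k)$. Average $\Phi$ over the Gaussian part of $Z_t$, whose covariance has derivative $-S_k\Sigma_tS_k^\top$, and apply It\^o's formula. Because the two brackets agree,
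\begin{equation}\label{E:Lind}
\frac d{dt}\BE\Phi(Z_t)=\BE\int\mathcal R(S_kx)\,\Pi_t(dx),
\end{equation}
where
\[
\mathcal R(z)=\Phi(Z_t+z)-\Phi(Z_t)-\nabla\Phi(Z_t)\cdot z-\tfrac12z^\top\nabla^2\Phi(Z_t)z .
\]

We can write $Z_t=Z^\circ_t+\mathsf B_k\bg$, with $\bg$ independent of $(\zeta,Z^\circ_t,\Pi_t)$. Let $\BE_\bg$ denote integration over $\bg$, and put
\[
\mathcal H(\bs)=e^{\bs\cdot\bg-|\bs|^2/2}-1-\bs\cdot\bg .
\]
A Gaussian change of variables and a Gaussian integration by parts give
\begin{equation}\label{E:CM}
\BE_\bg\big[(\nabla\mathcal R)(\mathsf B_k\bs)\big]=\BE_\bg\big[\nabla\Phi(Z_t+\mathsf B_k\bs)-\nabla\Phi(Z_t)-\nabla^2\Phi(Z_t)\mathsf B_k\bs\big]=\BE_\bg\big[\nabla\Phi(Z_t)\,\mathcal H(\bs)\big].
\end{equation}
With $\mathsf x=\bs\cdot\bg-|\bs|^2/2$ we have $|\mathcal H(\bs)|\le\frac12\mathsf x^2e^{|\mathsf x|}+\frac12|\bs|^2$. H\"older's inequality therefore gives
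\begin{equation}\label{E:H}
\|\mathcal H(\bs)\|_q\le cq|\bs|^2\qquad\text{if }|\bs|^2\le1/q .
\end{equation}

For $|x|\le\delta$ put $\bs^{-1}(x)=0$ and $\bs^j(x)=\sum_i(x\cdot e_{k,i})\bs^j_{k,i}$. By Lemma \ref{L:Shift} and the choice of $\rho$,
\begin{equation}\label{E:sx}
\mathsf B_k\bs^h(x)=S_kx,\qquad|\bs^j(x)|^2\le d\sum_i(x\cdot e_{k,i})^2|\bs^j_{k,i}|^2\le\frac1q .
\end{equation}
Since $\mathcal R(0)=0$, we may integrate \eqref{E:CM} along the polygon with vertices $\bs^{-1}(x),\dots,\bs^h(x)$. Then \eqref{E:Lind} becomes
\begin{equation}\label{E:CE}
\frac d{dt}\BE\Phi(Z_t)=\BE\big[\nabla\Phi(Z_t)\cdot\mathbf v_t\big],
\end{equation}
where
\[
\mathbf v_t=\sum_{j=0}^h\int\Pi_t(dx)\int_0^1\mathsf B_k\big(\bs^j(x)-\bs^{j-1}(x)\big)\,\mathcal H\big(\vartheta\bs^j(x)+(1-\vartheta)\bs^{j-1}(x)\big)\,d\vartheta .
\]

Fix $u$, and set $I_{-1}=I_0$ and $\bs^{-1}_{k,i}=0$. By Lemma \ref{L:Shift}(a),(b), the $u$-th coordinate of $\mathsf B_k(\bs^j(x)-\bs^{j-1}(x))$ has norm at most $cd\sqrt q\,\delta$, and it vanishes unless $k\in I_{j-1}(u)$. Apply Minkowski's inequality conditionally on $\Pi_t$, together with \eqref{E:H} and \eqref{E:sx}. This gives
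\[
\|(\mathbf v_t)_u\|_q\le cd^2q^{3/2}\delta\sum_{j=0}^h\one_{\{k\in I_{j-1}(u)\}}\sum_i\big(e_{k,i}^\top\Sigma_te_{k,i}\big)\big(|\bs^j_{k,i}|^2+|\bs^{j-1}_{k,i}|^2\big).
\]
The integral of $e_{k,i}^\top\Sigma_te_{k,i}$ over $(t_{k-1},t_k)$ is $w_{k,i}$. The block $I_{j-1}(u)$ consists of at most two blocks of level $j$. So Lemma \ref{L:Shift}(c) gives
\begin{equation}\label{E:vel}
\int_0^1\|(\mathbf v_t)_u\|_q\,dt\le cd^2q^{3/2}\delta\cdot(h+1)\cdot dq^2\le cd^3q^5\delta .
\end{equation}

By \eqref{E:CE}, the law of $(\zeta,Z_t)$ solves the continuity equation with velocity $(0,\BE[\mathbf v_t\mid\zeta,Z_t])$. We use the superposition principle, Theorem 8.2.1 of \citet{AGS}. It applies to any weakly continuous curve of probability measures on a Euclidean space that solves a continuity equation with square integrable velocity. It states that the curve is the family of marginals of a random integral curve of that velocity.

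Let $(\tilde\zeta,\tilde Z_t)$ be this random curve. Its first component is constant. By Minkowski's and Jensen's inequalities, $\|(\tilde Z_1-\tilde Z_0)_u\|_q$ is at most the left side of \eqref{E:vel}. Using regular conditional laws, attach a copy of $(G,\Upsilon)$ to the initial point $(\tilde\zeta,\tilde Z_0)$, and a copy $(M,\tilde\Upsilon)$ of $(M,\Upsilon)$ to the final point $(\tilde\zeta,\tilde Z_1)$. Then $(\tilde\zeta,M)$ has the required law, $G$ is independent of $\tilde\zeta$, and
\[
M_{t_u}-G_{t_u}=(\tilde Z_1-\tilde Z_0)_u+\Upsilon_u-\tilde\Upsilon_u .
\]
Here $\|\Upsilon_u\|_q\le c\rho(h+1)\sqrt{dq}\le cdq^2\delta$. By \eqref{E:Ros}, the oscillations of $M$ and $G$ over one grid interval have $L^q$ norm at most $c\sqrt d\,q\delta$. Taking the maximum over $u$ costs a factor $n^{1/q}\le c$. Since $q\geq p$, this proves the theorem when $\hat\Sigma=\Sigma$.

\subsection{Random bracket}

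Let $b=6d\delta$. By \eqref{E:hyp}, $\|e^\top\hat\Sigma_se\|_q\le2$ for unit vectors $e$. If $b>1$, the independent coupling suffices, by \eqref{E:Ros}. So assume $b\le1$.

Put $B_s=(\Sigma_s+b^2\Id)^{1/2}$, and let $E_s$ be the symmetric matrix that solves
\[
B_sE_s+E_sB_s=\hat\Sigma_s-\Sigma_s .
\]
Let $(e_i)$ be an orthonormal eigenbasis of $B_s$, with eigenvalues $\beta_i\ge b$. The entries of $E_s$ in this basis are $e_i^\top(\hat\Sigma_s-\Sigma_s)e_j/(\beta_i+\beta_j)$. Applying \eqref{E:hyp} to $e_i$ and to $(e_i\pm e_j)/\sqrt2$ shows that each entry has $L^q$ norm at most $\delta$. So the operator norm $|E_s|$ has $L^q$ norm at most $d\delta$. The predictable set $\mathcal O=\{|E_s|\le b/2\}$ therefore satisfies $\BP(s\notin\mathcal O)\le3^{-q}$ for each $s$.

With an independent Brownian motion $W$ in $\R^d$, define
\[
d\hat M=\one_{\mathcal O}\big(dM+(b^2\Id+E^2)^{1/2}dW\big),\qquad d\tilde M=\one_{\mathcal O}\,B(B+E)^{-1}d\hat M+\one_{\mathcal O^c}\,B\,dW .
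\]
On $\mathcal O$, the bracket of $\hat M$ has density $\hat\Sigma+b^2\Id+E^2=(B+E)^2$. Hence $\tilde M$ has the deterministic bracket $\int B_s^2ds$. On $\mathcal O$ we also have
\[
B(B+E)^{-1}-\Id=-E(B+E)^{-1},
\]
and this matrix has norm at most $1$. So $|\Delta\tilde M|\le2\delta$, and the jumps of $\tilde M-M$ are at most $\delta$.

The part of $\tilde M-M$ accumulated on $\mathcal O$ is the sum of two martingales with bracket densities $E^2$ and $b^2\Id+E^2$. Both densities are at most $2b^2\Id$. For the part accumulated on $\mathcal O^c$, H\"older's inequality bounds the $L^{p/2}$ norm of the bracket of each coordinate by $4\cdot3^{-q/p}\le4\delta^2$. By \eqref{E:Ros},
\[
\Big\|\sup_t|\tilde M_t-M_t|\Big\|_p\le cp\,d^{3/2}\delta .
\]

Now apply Section \ref{SS:Det} to $\tilde M/2$. We obtain a Gaussian martingale $\tilde G$ with bracket $\int(\Sigma_s+b^2\Id)ds$, independent of $\zeta$, such that $\|\sup_t|\tilde M_t-\tilde G_t|\|_p\le cd^3q^5\delta$. With fresh randomness, split $\tilde G=G+b\tilde W$, where $G$ has bracket $\int\Sigma_sds$ and $\tilde W$ is a Brownian motion. Then $G$ is independent of $\zeta$, and $\|\sup_t|b\tilde W_t|\|_p\le cp\,d^{3/2}\delta$. As $p\le q$, Theorem \ref{T:KMT} follows. \qed

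\section{Sharpness}\label{S:Sharp}

\begin{proof}[Proof of Theorem \ref{T:Sharp}(i)]
The loss never decreases, and we show that its approximation does. Since $\cG_s1=-\ell_s$ and $\Gamma_s(1)=\ell_s$, equation \eqref{E:limit} gives
\[
\tilde L^N_t=L_t+N^{-1/2}\int_0^t\la\ell_s,\bar\eta_s\ra ds-N^{-1/2}\la1,\bar M_t\ra ,
\]
where $\la1,\bar M\ra$ is a Gaussian martingale with bracket $L_t$.

The function $Q$ is continuous and not identically zero, so it is bounded below by a positive constant on some interval. This interval contains $n_N\asymp N/\log N$ disjoint subintervals, each of length $O(\log N/N)$, over each of which $L$ increases by $\log N/(2N)$. The increment of $\tilde L^N$ over the $i$-th subinterval is
\[
\frac{\log N}{2N}-\frac1N\sqrt{\frac{\log N}2}\;g_i+O_{\BP}\big(N^{-3/2}\log N\big),
\]
uniformly in $i$, with independent standard Gaussians $g_i$. Now $\max_ig_i/\sqrt{2\log N}\to1$ in probability. So the smallest increment is $-(\frac12+o_{\BP}(1))\log N/N$. Since $L^N$ is nondecreasing, $|L^N-\tilde L^N|$ is at least $(\frac14+o_{\BP}(1))\log N/N$ at one end of that subinterval.
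\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sharp}(ii)]
Let every name have $\alpha=\bar\lambda=\sigma=\beta^S=0$ and $\beta^C=\lambda_0=1$, and call this type $\pp_0$. Then $\lambda^n=1+L^N$ and $L_t=\tanh t$. With $\Psi_f(x)=(1-x)f(\pp_0,1+x)$ we have $\la f,\mu^N_t\ra=\Psi_f(L^N_t)$ and $\la f,\bar\mu_t\ra=\Psi_f(L_t)$. Theorem \ref{T:Main} and the delta method give
\[
\la f,\bar\Xi_t\ra=\la1,\bar\Xi_t\ra\,\big(f-(1-L_t)f'\big)(\pp_0,1+L_t).
\]
Hence $|\la e_{\xi,r},\bar\Xi_t\ra|\ge(1-L_t)\,|\la1,\bar\Xi_t\ra|\,|\xi_6|$. The process $\la1,\bar\Xi\ra$ has quadratic variation $L_t$, so almost surely it is nonzero at some time. At such a time the $H^{-4}_r$ norm is infinite, because $\int_{\R^6}\xi_6^2[\xi]^{-8}d\xi=\infty$.
\end{proof}

\appendix

\section{The limit in the original variables}\label{A:SPDE}

We now let the path of $V$ be random again. The conditional law of $(\bar\eta_0,\bar M)$ up to time $t$ depends on $V$ only up to time $t$. So $V$ remains a Brownian motion in the joint filtration, and it has zero covariation with $\bar M$. Define
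\begin{align*}
\mathcal L_tf&=\tfrac12\big(\sigma^2\lambda+(\beta^S\sigma_0(X_t)\lambda)^2\big)f''+\big(\alpha(\bar\lambda-\lambda)+\beta^Sb_0(X_t)\lambda+\beta^CQ_t\big)f'-\lambda f,\\
\mathcal B_tf&=\beta^S\sigma_0(X_t)\lambda f' .
\end{align*}
For $f\in\cS$, the test function $f_t=f\circ\Theta_t$ depends smoothly on $(t,X_t,\int_0^t\sigma_0^2(X_s)ds)$. Since $d\kappa_t=\kappa_t(-\alpha\,dt+\beta^SdX_t)$, It\^o's formula gives
\[
df_t+\cA_tf_t\,dt=(\mathcal L_tf)\circ\Theta_t\,dt+(\mathcal B_tf)\circ\Theta_t\,dV_t .
\]
Also $D_t(f_t)=\la\beta^Cf',\bar\mu_t\ra$. After localization, the product rule for $\la f_t,\bar\eta_t\ra$ yields
\[
d\la f,\bar\Xi_t\ra=\Big(\la\mathcal L_tf,\bar\Xi_t\ra+\la\beta^Cf',\bar\mu_t\ra\la\lambda,\bar\Xi_t\ra\Big)dt+\la\mathcal B_tf,\bar\Xi_t\ra\,dV_t+\la f_t,d\bar M_t\ra .
\]
Given $\cV$, the last term is the differential of a centered Gaussian martingale. Its bracket has density
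\[
\la\Gamma_t(f_t),m_t\ra=\Big\la\sigma^2\lambda(f')^2+\lambda\big(f-\la\beta^Cf',\bar\mu_t\ra\big)^2,\ \bar\mu_t\Big\ra .
\]
Expanding the square, we recover the evolution equation and the covariance in Theorem 4.1 of \citet{SSG}.

\end{document}
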